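\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\QED}[1]{\hspace*{\fill} $\square$(#1)\par\medskip}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Int}{\mathrm{int}\,}

\begin{document}

\title[Seiferters from a theta-curve]
{Hyperbolic seiferters for a trefoil knot from a theta-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A seiferter for a Seifert surgery $(K,m)$ is an unknot in $S^3-K$
which the surgery turns into a Seifert fiber.
Deruelle, Miyazaki and Motegi proved that every integral surgery on
a trefoil knot has a hyperbolic seiferter or a hyperbolic annular
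pair of seiferters, and gave lower bounds for their numbers.
We give a short proof of their theorem without link diagrams.
The seiferters are push-offs of the cycles of a theta-curve on
a Heegaard torus, and one argument about essential tori shows that
all the seiferters and pairs required are hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $K$ be a knot in $S^3$, and $K(m)$ the result of $m$--surgery
on $K$, where $m\in\mathbb{Z}$.
One calls $(K,m)$ a \textit{Seifert surgery} when $K(m)$ has
a Seifert fibration; degenerate fibers, of index $0$, are permitted.
Following \cite{DMM1}, a \textit{seiferter} for $(K,m)$ is
a knot in $S^3-K$ which is unknotted in $S^3$ and is a fiber of
such a fibration.
Two seiferters form an \textit{annular pair} when they are fibers of
one fibration and cobound an annulus in $S^3$.
A seiferter or an annular pair is \textit{hyperbolic} when its union
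with $K$ is a hyperbolic link.
Twists along seiferters and annular pairs give the edges of
the Seifert Surgery Network, and the hyperbolic ones lead to
Seifert surgeries on hyperbolic knots.
(The ``irrelevant'' seiferters and pairs discarded in
\cite{DMM1, DMM} are never hyperbolic, so they play no role here.)

Each surgery on the trefoil knot $T_{-3,2}$ has three
\textit{basic seiferters}: a meridian and the two exceptional fibers
of the knot exterior. None of them is hyperbolic.
In this paper we reprove the main theorem of
Deruelle, Miyazaki and Motegi \cite{DMM}.
It is obtained by combining
Corollaries~\ref{cor:seiferters} and \ref{cor:pairs}.

\begin{theorem}[{\cite[Theorem~1.2]{DMM}}]
\label{main}
Consider the Seifert surgery $(T_{-3,2},m)$.
\begin{enumerate}
\item If $m\ne-4$, it has a hyperbolic seiferter.
\item If $m=-4$, it has at least six hyperbolic annular pairs.
\item If $m\le-8$ or $m\ge-1$, it has at least three hyperbolic
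seiferters and at least nine hyperbolic annular pairs.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:count}
In \cite{DMM} the numbers six and nine count the pairs in a list,
whose members are not compared up to isotopy.
We construct the corresponding list and also compare its members.
The nine pairs in (3) are distinct as unordered pairs.
The six pairs in (2) are distinct as ordered pairs, which is how
annular pairs are defined in \cite{DMM1}.
If the order is forgotten, linking numbers separate these six into
only four classes, and the same is true of the six in \cite{DMM}.
That there are six isotopy classes of unordered pairs for $m=-4$
is proved neither there nor here.
\end{remark}

The proof in \cite{DMM} slides basic seiferters over the knot and
follows them through sequences of diagrams.
It draws hyperbolicity from three sources:
Oertel's results on Montesinos links \cite{Oertel} for seiferters,
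the ``hyperbolic or basic'' theorem \cite[Theorem~3.24]{DMM1} for
pairs, and \cite[Theorem~1.8]{DMM3} for $m=-5$.
We use none of these.

The slides (the $m$--moves of \cite{DMM1}) and the choice of which
seiferters and pairs to slide are taken from \cite{DMM}.
There are two simplifications.
First, all three basic seiferters are push-offs of one cycle of
a theta-curve, and a slide merely moves them to another cycle.
Another theta-curve handles $m=-5$; there we slide a knotted fiber,
as is done for surgeries on the unknot in \cite[Lemma~3.2]{DMM3}.
(For theta-curves on a torus in general, see \cite{CN}.)
Second, Proposition~\ref{criterion} proves hyperbolicity in all cases.
It is a variant of \cite[Corollary~3.15, Theorem~3.24]{DMM1},
and we prove it directly.
Following an essential torus through a surgery is a standard method;
compare \cite{MM}.

\section{Preliminaries}
\label{section:preliminaries}

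We pass to mirror images: from now on $K=T_{3,2}$ and $n=-m$.
Let $S^3=\{|z_1|^2+|z_2|^2=2\}\subset\mathbb{C}^2$, and identify
$T=\{|z_1|=|z_2|\}$ with $\mathbb{R}^2/\mathbb{Z}^2$ by
$(s,t)\mapsto(e^{2\pi\mathrm{i}s},e^{2\pi\mathrm{i}t})$.
The torus $T$ bounds solid tori $V_2$, $V_3$ with cores
$x_2=\{z_2=0\}$, $x_3=\{z_1=0\}$.
A $(p,q)$ curve on $T$ winds $p$ times in $V_2$ and $q$ times in $V_3$.
We take for $K$ a $(3,2)$ curve, and let $x_1$ be a small meridian
of $K$. Thus $x_1,x_2,x_3$ are the basic seiferters, and
\[
\lk(K,x_j)=j,\qquad \lk(x_1,x_2)=\lk(x_1,x_3)=0,\qquad \lk(x_2,x_3)=1.
\]

If a $3$--manifold $A$ contains $K$, then $A(n)$ is the result of
$n$--surgery on $K$ in $A$.
The exterior of a link $C$ in $S^3$ is denoted by $E(C)$;
if $C$ misses $K$, its exterior in $K(n)$ is denoted by $E_n(C)$.
An \textit{annular link} consists of two unknots which cobound
an annulus and have nonzero linking number;
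it is a $(2,2k)$ torus link with $k\ne0$.
\textit{Atoroidal} means that every incompressible torus is
boundary parallel.

Put $r=|n-6|$.
The manifold $K(n)$ is Seifert fibered over $S^2$, with
$x_1,x_2,x_3$ as fibers of indices $r,3,2$ and all other fibers
regular \cite{Moser}.
It is never $S^3$, and $\pi_1(K(n))$ is not cyclic if $r\ge2$.
Note that $E_n(x_1)\cong E(K)$.
A non-degenerate Seifert fiber space over a disk with at most two
exceptional fibers, or over an annulus with at most one,
is irreducible and atoroidal \cite[Chapter~VI]{J}.
This applies to $E(K)$, to the exterior of an unknot or an annular
link, and, if $r\ge2$, to $E_n(x_i)$ and $E_n(x_i\cup x_j)$.

An \textit{$n$--move} replaces a knot $c\subset E(K)$ by its band sum
$c'$ with a curve $\alpha\subset\partial N(K)$ of slope $n$.
Since $\alpha$ bounds a disk in the filled solid torus,
this is an isotopy in $K(n)$.
It fixes any knot $d$ which misses $c$, $N(K)$ and the band.
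If $c'$ is oriented as $\alpha-c$, then
\begin{equation}
\label{eq:lk}
\lk(K,c')=n-\lk(K,c),\qquad \lk(d,c')=\lk(d,K)-\lk(d,c).
\end{equation}

Now let $e_0$ be an arc meeting $K$ exactly in its endpoints,
which cut $K$ into arcs $e_1,e_2$.
The theta-curve $\theta=K\cup e_0$ contains the knots
$u=e_0\cup e_1$ and $v=e_0\cup e_2$, oriented so that $u+v=K$ as cycles.
Let $H$ be a regular neighborhood of $\theta$, and
$\mu_i\subset\partial H$ a meridian of $e_i$.
A \textit{$u$--curve} is a simple closed curve on $\partial H$ which
crosses $\mu_0$ and $\mu_1$ once each and misses $\mu_2$.
It is isotopic to $u$ in $H$, and is oriented accordingly.
Exchanging $\mu_1$ and $\mu_2$ defines \textit{$v$--curves}.

\begin{lemma}
\label{theta}
Let $k,l$ be integers.
\begin{enumerate}
\item There are a $u$--curve $a_k$ and a $v$--curve $b_l$ with
$\lk(K,a_k)=k$ and $\lk(K,b_l)=l$.
Each is unique up to isotopy in $H-K$.
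\item The curve $b_l$ can be chosen to miss any given $u$--curve.
\item If $k+l=n$, then $a_k$ and $b_l$ are isotopic in $H(n)$,
by an $n$--move.
\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{theta}.}
(1) The $\mu_i$ cut $\partial H$ into two pairs of pants,
and in a pair of pants there is only one isotopy class of arcs
joining two given distinct boundary circles.
So any two $u$--curves differ by Dehn twists along $\mu_0$ and $\mu_1$.
A twist along $\mu_1$ changes the linking number with $K$ by $\pm1$.
A twist along $\mu_0$ affects a single strand, and is undone by
an isotopy in the $1$--handle around $e_0$, which misses $K$.
The same holds for $v$--curves.

(2), (3) Write $H=P\times[-1,1]$, where $P$ is a pair of pants with
spine $\theta$.
Then $P\times\{1\}$ is bounded by a $u$--curve, a $v$--curve,
and a curve $\alpha$ parallel to $K$ in $H$.
Twisting this surface along $\mu_0$ and $\mu_1$, we make the first
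any given $u$--curve $a_k$.
Twisting it along $\mu_2$, we then make the second $b_l$.
This proves (2).
Now $\lk(K,\alpha)=k+l$, and the pair of pants exhibits $b_l$ as
a band sum $\alpha-a_k$. This proves (3).
\QED{Lemma~\ref{theta}}

Our test for hyperbolicity uses three classical theorems.
\begin{itemize}
\item (Thurston \cite{Th})
An irreducible, atoroidal link exterior is hyperbolic or
Seifert fibered.
\item (Burde and Murasugi \cite{BM})
A link with Seifert fibered exterior is a union of fibers of
a possibly degenerate Seifert fibration of $S^3$.
\item (Scharlemann \cite{Sch})
Let $M$ be a compact orientable $3$--manifold with compressible
boundary, and $J\subset M$ a knot whose exterior is irreducible and
has incompressible boundary.
If a nontrivial surgery on $J$ is reducible, then $J$ is cabled and
the slope is that of the cabling annulus.
In particular, the surgered manifold has a nontrivial lens space summand.
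\end{itemize}

\begin{proposition}
\label{criterion}
Let $C\subset S^3-K$ be an unknot or an annular link such that
$E_n(C)$ is irreducible and atoroidal.
If $K\cup C$ is not hyperbolic, then one of the following holds.
\begin{enumerate}
\item $C$ is isotopic in $S^3-K$ to $x_2$, $x_3$ or $x_2\cup x_3$.
\item $C$ is a knot, $|\lk(K,C)|=1$, and $E_n(C)\cong E_n(x_1)$.
\item $K$ lies in an unknotted solid torus $A$ which misses
a component of $C$, and $A(n)$ is a solid torus.
\end{enumerate}
Moreover, $(3)$ does not occur if $r\ge2$.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{criterion}.}
In (3), $K(n)$ is a union of two solid tori, so $r\le1$.

Let $X=E(K\cup C)$.
An essential sphere in $X$ would bound a ball in $E_n(C)$.
This ball would come from surgery on $K$ in a ball, giving
$K(n)\cong S^3$. Hence $X$ is irreducible.
If $X$ is Seifert fibered, then $K\cup C$ consists of fibers of
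a Seifert fibration of $S^3$.
Its regular fibers are trefoil knots, so (1) holds.

We may thus assume that $X$ contains an essential torus $F$.
Write $S^3=A\cup_FB$ with $K\subset A$.
The manifold $B_0=B\cap X$ lies in both $E(C)$ and $E_n(C)$.
It is not a product $F\times I$, and $F$ is incompressible in it.

\smallskip
\textit{Case 1. $B$ contains a component of $C$.}

Let $Y$ be $E(C)$ or $E_n(C)$, and write $Y=Y_A\cup_FB_0$.
Recall that $Y$ is irreducible and atoroidal.
If $F$ compresses in $Y$, it does so in $Y_A$.
The resulting sphere bounds a ball, which cannot contain $B_0$
because $B_0$ meets $\partial Y$. So $Y_A$ is a solid torus.
If $F$ is incompressible in $Y$, then $Y_A$ is a collar of
a component of $\partial Y$.
In either event, putting $N(C)$ back shows that $A$ and $A(n)$ are
solid tori.

If $A$ meets $C$, its core is a component of $C$, so $A$ is unknotted.
If $A$ misses $C$, it is again unknotted, for otherwise $F$ would be
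essential in $E(K)$. Thus (3) holds.

\smallskip
\textit{Case 2. $C\subset A$.}

Here $B=B_0$ has incompressible boundary, so $A$ is a knotted solid
torus. Set $M=A-\Int N(C)$.
Since $C$ is not a core of $A$, the torus $F$ is not boundary parallel
in $E(C)$. Therefore it compresses in $M$.

Suppose that $F$ also compresses in $M(n)$.
Then $M(n)$ is reducible, since it has another boundary component.
The exterior $A\cap X$ of $K$ in $M$ is irreducible and has
incompressible boundary.
By Scharlemann's theorem $M(n)$ has a lens space summand,
contrary to the irreducibility of $E_n(C)$.

So $F$ is incompressible, and hence boundary parallel, in $E_n(C)$.
This means that $A(n)$ is a solid torus with core $C$, and that
$E_n(C)\cong B$.
The knot $K$ lies in no ball in $A$, for otherwise
$A(n)\cong A\,\#\,K(n)$.
Hence $F$ is incompressible in $E(K)$, so that $K$ is a core of $A$
and $B\cong E(K)\cong E_n(x_1)$.
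As $F$ compresses in $M$, the knot $C$ is null-homologous in $A$.
Thus $[C]=\lk(K,C)[x_1]$ in $H_1(A-K)$.
Since $[C]$ generates $H_1(A(n))\cong\mathbb{Z}$, we obtain (2).
\QED{Proposition~\ref{criterion}}

\section{Seiferters for surgeries on a trefoil knot}
\label{section:seiferters}

We fix a theta-curve on $T$.
Let $e_2$ be the image of the segment from $(0,0)$ to
$(\frac94,\frac54)$, and $e_1$ that of the segment from
$(\frac94,\frac54)$ to $(3,2)$.
Let $e_0$ be the image of the segment from $(0,0)$ to
$(\frac14,\frac14)$.
Then $u=e_0\cup e_1$ is the $(1,1)$ curve $\{z_1=z_2\}$, and
$e_2$ crosses the annulus $T-u$ once.
So $K=e_1\cup e_2$ is a $(3,2)$ curve, and $v$ is a $(2,1)$ curve.
In particular, $v$ and all the $b_k$ are unknotted.

\begin{lemma}
\label{basic}
The $u$--curves $a_1,a_2,a_3$ can be chosen as follows.
\begin{enumerate}
\item $a_1$ is isotopic to $\mu_2$ in $S^3-\Int H$.
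\item For $j=2,3$, $a_j$ is isotopic to $x_j$ in $\Int V_j-\Int H$.
\end{enumerate}
Consequently, $b_{n-j}$ is isotopic to $x_j$ in $K(n)$ and is
a seiferter for $(K,n)$, for $j=1,2,3$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{basic}.}
(1) The great circle $u$ bounds the hemisphere
$D=u\cup\{\arg(z_1-z_2)=\pi/4\}$.
On $T$ we have
\[
z_1-z_2=2\mathrm{i}\,\sin(\pi(s-t))\,e^{\pi\mathrm{i}(s+t)}.
\]
Along $e_2$, the difference $s-t$ runs from $0$ to $1$ and the sum
$s+t$ from $0$ to $\frac72$.
So $\arg(z_1-z_2)$ increases from $\pi/2$ to $4\pi$.
Hence $\Int D$ meets $K$ in a single point, which is a positive
transverse intersection on $e_2$.
It follows that $D-\Int H$ is an annulus joining $\mu_2$ to
a $u$--curve whose linking number with $K$ is $1$.

(2) Write $H=R\times[-\varepsilon,\varepsilon]$, where $R$ is
a regular neighborhood of $\theta$ in $T$.
Of the two $u$--curves $u\times\{\pm\varepsilon\}$, the one in $V_j$
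is a longitude of a concentric solid torus missing $\Int H$.
It is therefore isotopic there to $x_j$, and links $K$ $j$ times.

The last assertion follows from Lemma~\ref{theta}(3).
\QED{Lemma~\ref{basic}}

\begin{proposition}
\label{bk}
If $k\notin\{1,2,3,4\}$, then $K\cup b_k$ is hyperbolic.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{bk}.}
Put $j=2$ if $k=-3$, and $j=3$ otherwise. Let $n=k+j$.
Then $r\ge2$, and $E_n(b_k)\cong E_n(x_j)$ by Lemma~\ref{basic}.
If $K\cup b_k$ is not hyperbolic, then (1) or (2) of
Proposition~\ref{criterion} holds.
In both cases $i=|k|$ belongs to $\{1,2,3\}$ and
$E_n(b_k)\cong E_n(x_i)$.
Thus $k=-i$, which gives $i\ne j$ and $r\ge4$.
But modulo their centers, the fundamental groups of
$E_n(x_1)$, $E_n(x_2)$, $E_n(x_3)$ are
$\mathbb{Z}_2*\mathbb{Z}_3$, $\mathbb{Z}_2*\mathbb{Z}_r$,
$\mathbb{Z}_3*\mathbb{Z}_r$, no two of which are isomorphic.
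\QED{Proposition~\ref{bk}}

For the lens surgery $(K,5)$ we use a different arc $e_0$,
in the next proof only.

\begin{proposition}
\label{five}
The surgery $(K,5)$ has a hyperbolic seiferter.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{five}.}
Suppose that $K$ has winding number $w\ge0$ in an unknotted solid
torus $A$, and that $A(5)$ is a solid torus.
Let $\mu_A,\lambda_A$ be a preferred meridian--longitude pair of $A$.
The group $H_1(A(5))\cong\mathbb{Z}$ has generators
$[x_1],[\lambda_A]$ and the relation $5[x_1]+w[\lambda_A]=0$;
moreover $[\mu_A]=w[x_1]$. Hence
\begin{equation}
\label{eq:meridian}
\gcd(5,w)=1,\quad\text{and the meridian of $A(5)$ is }
5\mu_A+w^2\lambda_A.
\end{equation}
In particular, as an oriented manifold $K(5)$ is the result of
$5/w^2$--surgery on the unknot.

The arc $e_0$ spans the annulus $T-K$.
Apply to it a Dehn twist along the core of this annulus, so that
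$u$ and $v$ become curves of classes
$(1,1)-(3,2)=(-2,-1)$ and $(2,1)+(3,2)=(5,3)$.
For the new theta-curve let $c=a_{-5}$. Like $u$, it is unknotted.
The push-off of $v$ into $V_2$ is homologous there to $5x_2$,
so it is $b_{10}$.
By Lemma~\ref{theta}(3) it is isotopic to $c$ in $K(5)$.

This push-off lies on the boundary of a slight enlargement $V$ of $V_3$.
Since $r=1$, the manifold $V(5)$ is Seifert fibered over a disk with
one exceptional fiber, so it is a solid torus.
By \eqref{eq:meridian} with $w=2$, its meridian is the $(5,4)$ curve.
Thus $\partial V$ is a Heegaard torus of $K(5)$, and
the $(5,3)$ curve $b_{10}$ is a meridian on neither side.
It is therefore a regular fiber of a Seifert fibration over $S^2$
with at most two exceptional fibers.
Hence $c$ is a seiferter, and $E_5(c)$ is irreducible and atoroidal.

Suppose that $c$ is not hyperbolic.
Since $\lk(K,c)=-5$, Proposition~\ref{criterion}(3) holds.
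The winding number $w$ of $K$ in that solid torus $A$ divides
$\lk(K,c)$, so $w=1$ by \eqref{eq:meridian}.
Then the $5/1$-- and $5/4$--surgeries on the unknot are homeomorphic
as oriented manifolds.
But $L(p,q)$ and $L(p,q')$ are so homeomorphic only if
$q'\equiv q^{\pm1}\pmod p$ \cite{Brody}, a contradiction.
\QED{Proposition~\ref{five}}

\begin{corollary}
\label{cor:seiferters}
The surgery $(K,n)$ has a hyperbolic seiferter if $n\ne4$,
and three distinct ones if $n\le1$ or $n\ge8$.
\end{corollary}

\noindent
\textit{Proof of Corollary~\ref{cor:seiferters}.}
By Lemma~\ref{basic} and Proposition~\ref{bk} we may take
$b_{n-3}$ if $n\le3$, and $b_{n-1}$ if $n\ge6$.
Proposition~\ref{five} covers $n=5$.
If $n\le1$ or $n\ge8$, then $b_{n-1},b_{n-2},b_{n-3}$ are all
hyperbolic, and the numbers $|\lk(K,b_{n-j})|=|n-j|$ are distinct.
\QED{Corollary~\ref{cor:seiferters}}

\section{Annular pairs for surgeries on a trefoil knot}
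\label{section:pairs}

We apply $n$--moves to one or both components of $x_i\cup x_j$.
A knot obtained from $x_j$ is denoted by $y_j$;
its position depends on the pair.
For a pair $(c_1,c_2)$, put $l_i=\lk(K,c_i)$ and $l_{12}=\lk(c_1,c_2)$.

\begin{table}[htbp]
\caption{The nine pairs and their triples $(l_1,l_2;l_{12})$}
\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$i,j$ & $(x_i,y_j)$ & $(x_j,y_i)$ & $(y_i,y_j)$\\
\hline
$1,2$ & $(1,n-2;1)$ & $(2,n-1;2)$ & $(n-1,n-2;n-3)$\\
\hline
$1,3$ & $(1,n-3;1)$ & $(3,n-1;3)$ & $(n-1,n-3;n-4)$\\
\hline
$2,3$ & $(2,n-3;1)$ & $(3,n-2;2)$ & $(n-2,n-3;n-4)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{pairs}
Each entry of Table~\ref{table} is realized by two unknots in $S^3-K$
which cobound an annulus in $S^3$, and whose union is isotopic to
$x_i\cup x_j$ in $K(n)$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{pairs}.}
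Every move below has the form $\alpha-c$, so the linking numbers
follow from \eqref{eq:lk}.

\smallskip
\textit{Case 1. The pairs $(x_2,y_1)$ and $(x_3,y_1)$.}

With $x_j$ as axis, $K$ is the closure of the $j$--braid
$\sigma_1^3$ if $j=2$, and of
$(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$, or equivalently
$\sigma_1^3\sigma_2$, if $j=3$.
Changing one $\sigma_1$ to $\sigma_1^{-1}$ amounts to a band sum of
$K$ with a reversed meridian, along a short band missing the axis.
Let $y_1$ be the result of the $n$--move on $x_1$ along this band.
In $S^3-x_j$ it is the closure of $\sigma_1$ or $\sigma_1\sigma_2$,
and hence is isotopic to a longitude of $N(x_j)$.

\smallskip
\textit{Case 2. The pairs $(x_i,y_j)$ with $j\in\{2,3\}$ and $i\ne j$.}

Take concentric regular neighborhoods $H_-\subset H\subset H_+$ of
the theta-curve of Lemma~\ref{basic}.
Place $p=a_j$ on $\partial H$ and $q=a_i$ on $\partial H_+$,
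choosing both as in that lemma.
Then $q\cup p$ is isotopic to $x_i\cup x_j$ in $S^3-K$.
Indeed, if $i\ne1$, the two isotopies of Lemma~\ref{basic}(2) take
place on opposite sides of $T$.
If $i=1$, first move $q$ to the meridian $\mu_2$ of $H_+$, and shrink it
to $x_1$ in its meridian disk, which misses $p$; then move $p$ to $x_j$.

By Lemma~\ref{theta}(2), choose $y_j=b_{n-j}\subset\partial H$
disjoint from the projection of $q$ to $\partial H$.
By Lemma~\ref{theta}(3), $q\cup y_j$ is isotopic to $q\cup p$ in $K(n)$.
In $S^3$ we can move $y_j$ to $v$ inside $H$, and $q$ to
$\mu_2$, $x_2$ or $x_3$ outside $H$.
Now $\mu_2\cup v$ is a Hopf link.
Since $v$ is a longitude of $V_3$, the link $x_2\cup v$ is also
a Hopf link, and $x_3\cup v$ bounds an annulus.
So $(q,y_j)$ is the required pair.

\smallskip
\textit{Case 3. The pairs $(y_i,y_j)$ with $i<j$.}

Continue from Case~2.
By the choice of $y_j$, we can push $q$ through the collar
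$H_+-\Int H_-$ onto $\partial H_-$ without meeting $y_j$.
Lemma~\ref{theta}(3), applied in $H_-$, then replaces it by
a $v$--curve $y_i\subset\partial H_-$.
In $S^3-y_j$ the knot $y_i$ is isotopic to $v$, and
$y_j$ is a longitude of a solid torus with core $v$.
Hence $y_i$ and $y_j$ are unknots cobounding an annulus.
\QED{Lemma~\ref{pairs}}

\begin{corollary}
\label{cor:pairs}
\begin{enumerate}
\item If $n\le1$ or $n\ge8$, the nine pairs in Table~\ref{table} are
hyperbolic annular pairs for $(K,n)$, distinct as unordered pairs.
\item If $n=4$, the six pairs $(x_i,y_j)$, $i\ne j$, are
hyperbolic annular pairs for $(K,4)$, distinct as ordered pairs.
\end{enumerate}
\end{corollary}

\noindent
\textit{Proof of Corollary~\ref{cor:pairs}.}
Let $C$ be one of these links. We have $r\ge2$ and $l_{12}\ne0$.
By Lemma~\ref{pairs}, $C$ is an annular link consisting of two fibers of
one Seifert fibration of $K(n)$, and $E_n(C)\cong E_n(x_i\cup x_j)$.
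By Proposition~\ref{criterion}, $K\cup C$ is hyperbolic unless
$C$ is isotopic to $x_2\cup x_3$ in $S^3-K$.
That would give $\{|l_1|,|l_2|\}=\{2,3\}$ and $l_1l_2l_{12}=6$,
whatever the orientations; in particular $|l_{12}|=1$.
Only the first column of triples has $|l_{12}|=1$.
Its first two entries have $l_1=1$, and its third has
$l_1l_2l_{12}=2(n-3)\ne6$.
So all the pairs are hyperbolic.

It remains to distinguish them.
If $n\ge8$, the nine sets $\{|l_1|,|l_2|\}$ are distinct.
Let $n\le1$.
The number $|nl_{12}-l_1l_2|$ is independent of order and orientations.
It equals $2$, $3$ and $r\ge5$ on the three rows, so it determines
the row.
Within a row the values of $|l_{12}|$ are distinct, except for
the last two entries of the first and second rows when $n=1$.
There the sets $\{|l_1|,|l_2|\}$ are $\{2,0\}\ne\{0,1\}$ and
$\{3,0\}\ne\{0,2\}$, respectively.
Finally, for $n=4$ the six triples are
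\[
(1,2;1),\quad(2,3;2),\quad(1,1;1),\quad(3,3;3),\quad
(2,1;1),\quad(3,2;2),
\]
and no two are equal.
\QED{Corollary~\ref{cor:pairs}}

\end{document}
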